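\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\vn}{\varnothing}

\begin{document}

\begin{center}
{\bf\Large A threshold for root finding in preferential attachment trees via the Crump-Mode-Jagers branching process}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask for which attraction functions $f$ the root of a preferential attachment tree can be placed, with any prescribed probability, in a set whose size does not grow with the tree. We locate the threshold at $\phi(i)=i\log i\log\log i\cdots$, where the product runs over all iterated logarithms that exceed one. The root cannot be found if $f\ge c\phi$. It can be found if $f=o(\phi)$ and $f(i)\ge ci^{\alpha}$ for some $\alpha>1/2$. For regular $f$, the criterion is that the associated Crump-Mode-Jagers (CMJ) process has finite mean offspring at all times, which is strictly stronger than non-explosion. We also show that one peeling algorithm finds the root for every $f=o(i\log i)$, however irregular, and in a large class of CMJ trees that need not have a Malthusian parameter. Finally, we construct a nondecreasing, non-explosive attraction function that conceals the root completely: every confidence set of bounded size contains the root with probability tending to zero.
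\end{abstract}

\section{Introduction}

A network that grows one vertex at a time carries traces of its history, and one would like to know how much of that history can be read from an unlabeled snapshot. The most basic question concerns the first vertex. Shah and Zaman~\cite{Shah11} studied it for a rumor spreading on a tree. Bubeck, Devroye, and Lugosi~\cite{BDL17} proved that in uniform and linear preferential attachment trees, one can output $K(\epsilon)$ vertices that include the root with probability $1-\epsilon$, no matter how large the tree is. They asked what happens when the attraction of a vertex is a nonlinear function $f$ of its degree.

Jog and Loh~\cite{JogLoh16} obtained finite confidence sets for $f(i)=(i+1)^\alpha$ with $0<\alpha<1$, by embedding the tree in a CMJ process. Banerjee and Bhamidi~\cite{BanBha22} extended this to functions that are bounded away from zero, grow at most linearly, and satisfy Malthusian conditions. They also bounded $K(\epsilon)$ and proved that the centroid is persistent. Banerjee and Huang~\cite{BanHua23} analyzed confidence sets based on degrees under similar assumptions. The growth of the optimal $K(\epsilon)$ has been studied in detail for linear~\cite{Contat24} and uniform~\cite{AddFon24} attachment; see also Crane and Xu~\cite{CraXu21}. All of these results concern trees that grow at a Malthusian exponential rate in continuous time.

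This leaves open the extent of the phenomenon itself. Motivated by work on anonymous spreading~\cite{Fanti17}, Jog and Loh close their paper by asking whether some attraction functions prevent the best confidence set from staying finite. Much is known about the \emph{shape} of the tree outside the Malthusian setting. Oliveira and Spencer~\cite{OliSpe05} showed that for $f(i)=(i+1)^p$ with $p>1$, a single vertex acquires infinite degree; a negative result for these powers follows readily from their theorem. Iyer and Lodewijks~\cite{IyeLod23} studied explosive CMJ trees in general, and Galashin~\cite{Galashin13} and Iyer~\cite{Iyer24} gave conditions for a persistent vertex of maximum degree. Galganov and Ilienko~\cite{GalIli26} gave an explicit sufficient condition for non-explosion and an example showing that $\sum_i 1/f(i)=\infty$ is not sufficient. Iyer~\cite{Iyer26} gave a related counterexample to the persistence of hubs. To our knowledge, the boundary between the trees whose root can be found and those whose root cannot has not been identified.

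We make three contributions. First, we locate this boundary (Theorem~\ref{thm:main}). It is governed by the sequence
\begin{equation}\label{eq:Lambda}
\Lambda(k)=\sum_{i=0}^{k-1}\frac{1}{f(i)+\log k}.
\end{equation}
For every $f$ that is at least a multiple of $i^\alpha$ with $\alpha>1/2$, the root can be found if $\Lambda(k)\to\infty$, and it cannot be found if $\Lambda$ is bounded. One might expect the transition to coincide with explosion of the CMJ process, but it comes earlier. Second, we show that the root can be found in a general class of CMJ trees, assuming only that individuals reproduce forever and that their offspring counts grow more slowly than a double exponential (Theorem~\ref{thm:peel}). This covers every $f=o(i\log i)$, and the Bianconi--Barab\'asi model~\cite{BiaBar01} with any bounded fitness distribution, including its condensation phase. Third, we answer the question of Jog and Loh in a strong form (Theorem~\ref{thm:conceal}). There is a nondecreasing $f$, barely larger than $i\log i$, for which every bounded confidence set fails with probability tending to one, and for which no persistent centroid exists.

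Section~\ref{sec:prelim} defines the model and its continuous time embedding. Section~\ref{sec:threshold} states the threshold theorem. Section~\ref{sec:find} constructs confidence sets, and Section~\ref{sec:hide} proves the impossibility results. Section~\ref{sec:disc} describes the cases that remain open. Supporting lemmas are proved in the appendices. \\

\textbf{Notation:} A \emph{branch} of a tree $T$ at a vertex $u$ is a component of $T-u$, rooted at the neighbor of $u$ that it contains. The \emph{orbit} of $u$ is the set of its images under automorphisms of $T$. We write $|T|$ for the number of vertices of $T$ and $\Bin(m,p)$ for a binomial random variable. Logarithms are natural.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Preferential attachment tree]\label{def:PA}
Let $f:\{0,1,2,\dots\}\to(0,\infty)$. The tree $T_2$ is a single edge $v_1v_2$. Given $T_n$, the tree $T_{n+1}$ is formed by joining a new vertex $v_{n+1}$ to a vertex $v$ of $T_n$ chosen with probability proportional to $f(\deg(v)-1)$. We call $v_1$ the root.\footnote{Up to a shift in the argument of $f$, this is the model of~\cite{BDL17,BanBha22}. In~\cite{JogLoh16}, the argument of $f$ is the out-degree, which changes the attraction of $v_1$ only.}
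\end{definition}

\begin{definition}[Root finding]
A \emph{procedure of size $K$} receives $T_n$ with its labels permuted uniformly at random, and returns a set $H(T_n)$ of at most $K$ vertices. It may be randomized and may depend on $n$ and on the model. The root \emph{can be found} if for every $\epsilon>0$ there is a procedure of some finite size with
$$\liminf_{n\to\infty}\PP\big(v_1\in H(T_n)\big)\ge 1-\epsilon .$$
\end{definition}

Let $\xi$ be a point process on $(0,\infty)$ with infinitely many points $S(1)\le S(2)\le\cdots$. Put $S(0)=0$, and let $\xi(t)$ be the number of points in $(0,t]$. Label individuals by the set $\cU$ of finite words of positive integers, so that $\vn$ is the ancestor and $uj$ is the $j$th child of $u$. Give each $u$ an independent copy $S_u$ of $S$, and define
$$\sigma_\vn=0,\qquad R_u(k)=\sigma_u+S_u(k),\qquad \sigma_{uj}=R_u(j).$$
Thus $u$ is born at time $\sigma_u$ and has its $k$th child at time $R_u(k)$. We call this CMJ process a \emph{family}. It \emph{explodes} if infinitely many individuals are born in finite time.

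\begin{definition}[CMJ tree]
Take two independent families with ancestors $v_1$ and $v_2$, and join the ancestors by an edge. List the individuals in order of birth, breaking ties arbitrarily. The \emph{CMJ tree driven by $\xi$} is the sequence of trees $T_n$ spanned by the first $n$ individuals. We write $\eta_n$ for the birth time of the $n$th individual.
\end{definition}

Given $f$, let $S_u(k)=\sum_{i<k}E_{u,i}$, where the \emph{clocks} $E_{u,i}$ are independent exponential variables of rate $f(i)$. By the memoryless property, the resulting CMJ tree has the law in Definition~\ref{def:PA} (see~\cite{Rudas07}). Define
$$F(k)=\sum_{i<k}\frac1{f(i)},\qquad \Pi(k,\lambda)=\E\big[e^{-\lambda S(k)}\big]=\prod_{i<k}\frac{f(i)}{f(i)+\lambda},\qquad \rho(k,\lambda)=\sum_{j=1}^k\Pi(j,\lambda).$$
The inequality $1-x\le e^{-x}$ and a Chernoff bound give
\begin{equation}\label{eq:chernoff}
\Pi(k,\log k)\le k^{-\Lambda(k)},\qquad \PP(\xi(t)\ge k)\le k^{t-\Lambda(k)} .
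\end{equation}
Let $\cU_k$ be the set of words with all letters at most $k$. Summing over generations shows that
\begin{equation}\label{eq:trunc}
\rho(k,\lambda)\le\tfrac12\quad\Longrightarrow\quad \E\sum_{u\in\cU_k}e^{-\lambda\sigma_u}\le2\quad\text{and}\quad \E\,\big|\{u\in\cU_k:\sigma_u\le t\}\big|\le 2e^{\lambda t}.
\end{equation}
In particular, $\cU_k$ has finitely many members at each finite time. The same bound with $k=\infty$ shows that a bounded $f$ does not explode. For each fixed $d$ we have $\Pi(j,\lambda)\le \lambda^{-d}\prod_{i<d}f(i)$ when $j\ge d$. Hence, for every $f$ and all $\gamma,A>0$,
\begin{equation}\label{eq:superpoly}
k^A\,\Pi(k,k^\gamma)\to0\qquad\text{and}\qquad\rho(k^2,k^\gamma)\to0\qquad\text{as }k\to\infty .
\end{equation}

Several results use the following condition:
\begin{equation}\label{eq:P}
f(i)\ge c(i+1)^\alpha\ \text{ for all $i$, for some $c>0$ and $\alpha>1/2$.}\tag{P}
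\end{equation}
Under~\eqref{eq:P}, the tail variance $V(k)=\sum_{i\ge k}f(i)^{-2}$ is $O(k^{1-2\alpha})$. We then define the \emph{lag} of an individual by
$$Y_u(k)=R_u(k)-F(k),\qquad\text{and set}\qquad Y_u^-(k)=\inf_{l\ge k}Y_u(l).$$
The process $Y_u(k)-\sigma_u$ is an $L^2$-bounded martingale in $k$, so $Y_u(k)$ has a finite limit $Y_u(\infty)$, almost surely.

\section{The threshold}\label{sec:threshold}

Our main result is the following. Recall the sequence $\Lambda$ from~\eqref{eq:Lambda}.

\begin{theorem}\label{thm:main}
Consider the preferential attachment tree with attraction function $f$.
\begin{itemize}
\item[(a)] The root can be found if $\Lambda(k)/\log\log k\to\infty$. It can also be found if $\inf_i f(i)>0$ and $\liminf_k\Lambda(k)/\log\log k>0$.
\item[(b)] If $f$ satisfies~\eqref{eq:P} and $\Lambda(k)\to\infty$, the root can be found.
\item[(c)] If $f$ satisfies~\eqref{eq:P} or is nondecreasing, and $\Lambda$ is bounded, the root cannot be found.
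\end{itemize}
\end{theorem}

Part (a) follows from Theorem~\ref{thm:peel}, part (b) from Theorem~\ref{thm:degree}, and part (c) from Theorem~\ref{thm:hide}. The short deductions of (a) and (c) are in Appendix~\ref{app:deduce}, together with the proof of the next corollary.

To make the threshold explicit, define $\phi(x)=x$ for $1\le x\le e$ and $\phi(x)=x\,\phi(\log x)$ for $x>e$. Thus $\phi(x)=x\log x\log\log x\cdots$. Differentiating in $k$ shows that
\begin{equation}\label{eq:phi}
\int_{\log k}^{k}\frac{dx}{\phi(x)}=1\qquad\text{for all }k\ge e .
\end{equation}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] The root can be found if $f(i)=o(i\log i)$; if $f(i)=O(i\log i)$ and $\inf_i f(i)>0$; and if $f(i)=o(\phi(i))$ and~\eqref{eq:P} holds.
\item[(ii)] The root cannot be found if $\liminf_i f(i)/\phi(i)>0$.
\item[(iii)] Suppose $f$ is convex, concave, or regularly varying, and $\Lambda(k)$ has a limit in $[0,\infty]$. Then the root can be found if and only if $\E[\xi(t)]<\infty$ for all $t$.
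\end{itemize}
\end{corollary}

\begin{example}
For $f(i)=(i+1)^p$ with $p\in\mathbb R$, the root can be found if and only if $p\le1$. For $f(i)=(i+1)\log^\beta(i+2)$, it can be found if and only if $\beta\le1$. If $f(i)\sim i\log i\log\log i\cdots\log^{(r)}i$ with a fixed number $r$ of logarithms, it can be found.
\end{example}

\begin{example}
For $f(i)=\phi(i+1)$, the root cannot be found, although the CMJ process does not explode. Indeed, $F(k)\to\infty$ by~\eqref{eq:phi}, so Lemma~\ref{lem:leader} below shows that non-explosion has positive probability. If explosion also had positive probability, one of the infinitely many children of the ancestor would almost surely start an explosion, which is a contradiction.
\end{example}

The mechanism can be described informally. With positive probability, the root waits a long time $x$ before it has a child. When $v_2$ has $k$ children, the branch at $v_2$ containing the root is then $x$ time units behind. If a degree can go from $\log k$ to $k$ in bounded time, that branch is much smaller than $\log k$, and many of the $k$ children of $v_2$ grow exact copies of it by chance. The sequence $\Lambda(k)$ essentially measures the time needed to go from $\log k$ to $k$.

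\section{Finite confidence sets for the root}\label{sec:find}

\subsection{Peeling}

Fix an integer $L\ge2$. For a vertex $u$ of a tree $T$, let $\chi(u)$ be the largest $h$ such that $T$ contains a radius-$h$ ball of the $(L+1)$-regular tree with center $u$. Equivalently, delete all vertices of degree at most $L$ simultaneously, and repeat; then $\chi(u)$ is the number of rounds that $u$ survives. The procedure returns the $K$ vertices with the largest values of $\chi$. Taking $L=1$ would give the leaf stripping method of Addario-Berry et al.~\cite{AddBra24} for uniform attachment. The advantage of $L\ge2$ is that a young vertex needs many independent strokes of luck to obtain a high score.

\begin{theorem}\label{thm:peel}
Let $\xi$ be a point process on $(0,\infty)$ with infinitely many points, almost surely. Suppose there are an integer $L\ge2$ and constants $t_0,\gamma>0$ such that
\begin{equation}\label{eq:hyp}
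\PP\big(\xi(t_0)\ge4L\big)\ge\tfrac34,\qquad e^{\gamma t_0}<L,\qquad \log\big(1+\E[\xi(t)^L]\big)=O(e^{\gamma t})\ \text{ as }t\to\infty .
\end{equation}
Then for every $\epsilon>0$ there exists $K$ such that the CMJ tree driven by $\xi$ satisfies
$$\liminf_{n\to\infty}\PP\Big(\big|\{u\in T_n:\chi(u)\ge\chi(v_1)\}\big|\le K\Big)\ge1-\epsilon .$$
In particular, the root can be found with $L=2$ if $\log(1+\E[\xi(t)^2])=O(e^{\gamma t})$ for every $\gamma>0$.
\end{theorem}

\begin{example}
In the Bianconi--Barab\'asi tree, the vertices have unobserved i.i.d.\ fitnesses distributed as $W>0$, and attraction equals fitness times degree. Given $W$, the variable $\xi(t)+1$ is geometric with mean $e^{Wt}$, so $\E[\xi(t)^2]\le2\E[e^{2Wt}]$. Peeling with $L=2$ therefore finds the root whenever $W$ is bounded or has sub-Gaussian tails.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:peel}]
Say that an individual has \emph{level} $h$ if it is the top of a complete $L$-ary tree of height $h$ formed by its descendants. Let $\beta^u_h$ be the age at which $u$ reaches level $h$, and write $\beta_h=\beta_h^\vn$. Then $\beta_0=0$, and $\beta_{h+1}$ is the $L$th smallest of the numbers $S_\vn(j)+\beta_h^{j}$, $j\ge1$. Let $\beta_h^+$ be the $(L+1)$th smallest of these numbers, so that $\beta_h\le\beta_{h+1}\le\beta_h^+$. The proof has three steps:
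\begin{itemize}
\item[(i)] Show that $\beta_h$ and $\eta_n$ are tight around their medians.
\item[(ii)] Improve this to a doubly exponential bound on the lower tail of $\beta_h$, uniformly in $h$.
\item[(iii)] Sum this bound over the population.
\end{itemize}

We first bound the mean population $U(t)=\E|\{u\in\cU:\sigma_u\le t\}|$. Let $\mu(t)=\E[\xi(t)]$, and choose $s_1>0$ with $\mu(s_1)\le1/4$. For $\lambda=s_1^{-1}\log(4+4\mu(t))$, we have $\int_{(0,t]}e^{-\lambda s}\mu(ds)\le1/2$. Summing over generations gives $U(t)\le2e^{\lambda t}$, so
\begin{equation}\label{eq:U}
\log U(t)=O(te^{\gamma t}).
\end{equation}
Thus there is no explosion. Let $b_h$ and $t_n$ be the smallest medians of $\beta_h$ and $\eta_n$. Both sequences are nondecreasing and tend to infinity. Step (i) is a version of the tightness argument of Dekking and Host~\cite{DekHos91}.

\begin{lemma}\label{lem:tight}
We have $b_{h+1}\le b_h+t_0$ for all $h$. For every $\epsilon\in(0,1/2)$ there exists $r$ such that, for all $h$ and $n$, each of the events
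$$\{\beta_h\le b_h-r-1\},\qquad\{\beta_h^+>b_h+r\},\qquad\{\eta_n\le t_n-r-1\},\qquad\{\eta_n>t_n+r\}$$
has probability at most $\epsilon$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $\PP(\Bin(4L,1/2)\ge L)\ge3/4$. Considering the first $4L$ children gives $\PP(\beta_{h+1}\le b_h+t_0)\ge9/16$, which proves the first claim.

Choose $J$ with $\PP(\Bin(J,\epsilon)\le L)\le\epsilon/2$, and then $r$ with $\PP(S(2J)>r)\le\epsilon/2$. Considering the first $J$ children, we obtain
$$\PP(\beta_h\le t)\ge\epsilon\quad\Longrightarrow\quad\PP(\beta_h^+\le t+r)\ge1-\epsilon .$$
Next, group the first $2J$ children of $v_1$ into pairs. With their birth times reset to zero, the families of these pairs yield $J$ independent copies of $\eta_n$. Hence
$$\PP(\eta_n\le t)\ge\epsilon\quad\Longrightarrow\quad\PP(\eta_n\le t+r)\ge1-\epsilon .$$
Taking $t$ equal to the median bounds the second and fourth events. If the first or third event had probability at least $\epsilon$, these implications would produce a median smaller than $b_h$ or $t_n$.
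\end{proof}

For step (ii), fix $c>\gamma$ with $e^{ct_0}<L$, and let $\pi_h(s)=\PP(\beta_h\le b_h-s)$.

\begin{lemma}\label{lem:tail}
There are constants $A\ge1$ and $s_0>0$ such that $\pi_h(s)\le\exp(-Ae^{c(s-s_0)})$ for all $h\ge0$ and $s\ge s_0$.
\end{lemma}

\begin{proof}
We have $\sum_j\exp(1-e^{cS(j)})\le\sum_{m\ge0}\xi(m+1)\exp(1-e^{cm})$. By Minkowski's inequality and~\eqref{eq:hyp},
$$C_L:=\E\Big[\Big(\sum_{j\ge1}\exp\big(1-e^{cS(j)}\big)\Big)^L\Big]<\infty .$$
Choose $A\ge1$ with $C_L\le\exp((L-e^{ct_0})A)$. By Lemma~\ref{lem:tight}, we may then choose $s_0>0$ with $\sup_h\pi_h(s_0)\le\exp(-Ae^{ct_0})$. This proves the claim for all $h$ when $s_0\le s\le s_0+t_0$.

For larger $s$ we use induction on $h$. The case $h=0$ is trivial. Let $s\ge s_0+t_0$, and put $y=Ae^{c(s-t_0-s_0)}\ge A$. If $\beta_{h+1}\le b_{h+1}-s$, then at least $L$ children $j$ satisfy $\beta_h^j\le b_h-(s-t_0+S_\vn(j))$. Given $S_\vn$, these events are independent. By the induction hypothesis, the $j$th has conditional probability at most
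$$\exp\big(-ye^{cS_\vn(j)}\big)\le e^{-y}\exp\big(1-e^{cS_\vn(j)}\big).$$
A union bound over sets of $L$ children gives
$$\pi_{h+1}(s)\le C_Le^{-Ly}\le\exp(-ye^{ct_0})=\exp\big(-Ae^{c(s-s_0)}\big).\qedhere$$
\end{proof}

For step (iii), take $\epsilon$ and $r$ as in Lemma~\ref{lem:tight}. For large $n$, let $h$ be the largest integer with $b_h\le t_n-2r-1$. Then $t_n+r\le b_h+x$, where $x=3r+1+t_0$ does not depend on $n$. Applying Lemma~\ref{lem:tight} to the family of $v_1$, we find that with probability at least $1-3\epsilon$,
$$\beta_h^+<\eta_n\le b_h+x .$$
On this event, $v_1$ has $L+1$ children of level $h$ in $T_n$, so $\chi(v_1)\ge h+1$. Conversely, if $\chi(u)\ge h+1$, then at least $L$ of the neighbors of $u$ in the corresponding ball are its children. Hence $u$ has level $h$, and $\sigma_u+\beta_h^u\le b_h+x$. Since $\beta_h^u$ is independent of $\sigma_u$, the expected number of individuals in the two families that satisfy this inequality is
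$$2\int_{[0,\infty)}\pi_h(s-x)\,U(ds)\le 2U(x+s_0)+2\int_{(x+s_0,\infty)}\exp\big(-e^{c(s-x-s_0)}\big)\,U(ds)=:K_0 .$$
The constant $K_0$ does not depend on $n$, and it is finite by~\eqref{eq:U} because $c>\gamma$. By Markov's inequality, with probability at least $1-4\epsilon$ there are at most $K_0/\epsilon$ vertices $u$ with $\chi(u)\ge\chi(v_1)$.
\end{proof}

\subsection{Degrees}

Closer to the threshold, the population grows too quickly for the previous argument. We use the degrees instead.

\begin{theorem}\label{thm:degree}
If $f$ satisfies~\eqref{eq:P} and $\Lambda(k)\to\infty$, then almost surely
$$\sup_{n\ge2}\big|\{u\in T_n:\deg(u)\ge\deg(v_1)\}\big|<\infty .$$
Consequently, the $K$ vertices of largest degree contain the root for all $n$ simultaneously, with probability tending to one as $K\to\infty$.
\end{theorem}

Here $\sum_u e^{-\lambda\sigma_u}$ may be infinite for every $\lambda$, so no single additive martingale controls the population. We reveal the family in stages and raise $\lambda$ at each stage. Let $k_m=2^{2^m}$, so that $k_{m+1}=k_m^2$. Let $\cF_k$ be the $\sigma$-field generated by the clocks $E_{u,i}$ with $u\in\cU_k$ and $i<k$. The next lemma controls one stage.

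\begin{lemma}[Proof in Appendix~\ref{app:step}]\label{lem:step}
Assume~\eqref{eq:P}, and let $k\ge2$ and $\lambda>0$ satisfy $\lambda^2V(k)\le1$ and $\rho(k^2,\lambda)\le1/2$. Then
\begin{align}
\E\big[e^{-\lambda Y_u^-(k)}\mid\cF_k\big]&\le7e^{-\lambda Y_u(k)}\qquad\text{for }u\in\cU_k,\label{eq:old}\\
\E\Big[\sum_{u\in\cU_{k^2}\setminus\cU_k}e^{-\lambda Y_u^-(k)}\Bigm|\cF_k\Big]&\le14k^2\,\Pi(k,\lambda)\sum_{u\in\cU_k}e^{-\lambda Y_u(k)} .\label{eq:new}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We show that, in a single family, the set
$$A_x=\{u:Y_u(l)\le x\text{ for some }l\ge0\}$$
is almost surely finite for every $x$. This suffices, for the following reason. Put $x=\sup_lY_{v_1}(l)+\sup_i1/f(i)<\infty$. If $v_1$ has exactly $l$ children at time $t$, then $t<R_{v_1}(l+1)\le F(l)+x$. Any vertex $u$ whose degree is at least that of $v_1$ has $R_u(l)\le t$, so it belongs to the set $A_x$ of one of the two families.

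Let $\lambda_m=\log k_m$. For $j\le k^2$ we have $\Pi(j,\log k)\le\Pi(j,\frac12\log j)\le j^{-\Lambda(j)/2}$, which is summable in $j$. Dominated convergence gives $\rho(k^2,\log k)\to0$. Together with~\eqref{eq:chernoff}, this shows that for all $m\ge m_0$, Lemma~\ref{lem:step} applies to $(k_m,\lambda_m)$, and $k_m^2\Pi(k_m,\lambda_m)\le1\le\lambda_m$. Define
$$\Phi_m=\sum_{u\in\cU_{k_m}}e^{-\lambda_mY_u(k_m)},\qquad G_m=\Phi_m^{1/\lambda_m},\qquad \Xi_m=\sum_{u\in\cU_{k_{m+1}}}e^{-\lambda_mY_u^-(k_m)} .$$
By~\eqref{eq:trunc}, $\E[\Phi_{m_0}]<\infty$. Lemma~\ref{lem:step} gives $\E[\Xi_m\mid\cF_{k_m}]\le21\Phi_m$. Since $\lambda_{m+1}=2\lambda_m$, we also have $\Phi_{m+1}\le\Xi_m^2$. Jensen's inequality now yields
$$\E[G_{m+1}\mid\cF_{k_m}]\le\E\big[\Xi_m^{1/\lambda_m}\mid\cF_{k_m}\big]\le21^{1/\lambda_m}G_m .$$
As $\sum_m1/\lambda_m<\infty$, the supermartingale convergence theorem shows that $\sup_mG_m<\infty$, almost surely.

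Let $b=\sqrt{2V(0)}$. Stop $Y_u$ at the first $l$ with $Y_u(l)\le x$. By Chebyshev's inequality, its remaining increment is at most $b$ with conditional probability at least $1/2$. Therefore, for every $k$ and $\lambda>0$,
\begin{equation}\label{eq:maximal}
\PP(u\in A_x)\le2\PP\big(Y_u(\infty)\le x+b\big)\le2e^{\lambda(x+b)}\,\E\big[e^{-\lambda Y_u^-(k)}\big].
\end{equation}
The same bound holds conditionally on any set of clocks that do not belong to $u$. By~\eqref{eq:old} and~\eqref{eq:maximal}, the set $A_x\cap\cU_{k_{m_0}}$ has finite expected size. For $m\ge m_0$, we combine~\eqref{eq:chernoff},~\eqref{eq:new}, and~\eqref{eq:maximal} with the identity $\Phi_m=k_m^{\log G_m}$ to obtain
$$\E\Big[\big|A_x\cap(\cU_{k_{m+1}}\setminus\cU_{k_m})\big|\Bigm|\cF_{k_m}\Big]\le28\,k_m^{\,x+b+2+\log G_m-\Lambda(k_m)} .$$
Multiply by the indicator of $\{G_m\le G\}$, for a constant $G$, and take expectations. The resulting series converges because $\Lambda(k_m)\to\infty$. Hence $A_x$ is almost surely finite on $\{\sup_mG_m\le G\}$. Letting $G\to\infty$ completes the proof.
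\end{proof}

\section{Hiding the root}\label{sec:hide}

Both impossibility results rest on the next lemma. The underlying symmetry argument was used by Bubeck et al.~\cite{BDL17} for linear attachment. Let $O_n$ be the size of the orbit of $v_1$ in $T_n$.

\begin{lemma}\label{lem:orbit}
Suppose $\PP(\sup_nO_n\ge N)\ge p$ for every $N$. Then every procedure of finite size satisfies $\limsup_n\PP(v_1\in H(T_n))\le1-p$.
\end{lemma}

\begin{proof}
Let $H$ have size $K$, let $N>K$, and let $\tau$ be the first index with $O_\tau\ge N$. Condition on the history up to $\tau$, with $\tau\le n$. Attachment probabilities depend only on degrees. So for every $u$ in the orbit of $v_1$ in $T_\tau$, the rooted trees $(T_n,u)$ and $(T_n,v_1)$ have the same conditional law up to isomorphism. All these vertices are therefore equally likely to belong to $H(T_n)$, and each does so with probability at most $K/N$. Hence $\PP(v_1\in H(T_n))\le1-(1-K/N)\PP(\tau\le n)$. Let $n\to\infty$ and then $N\to\infty$.
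\end{proof}

\subsection{Beyond the threshold}

\begin{theorem}\label{thm:hide}
Suppose $f$ satisfies~\eqref{eq:P} and
\begin{equation}\label{eq:fast}
\liminf_{k\to\infty}\Big(F(k)-F\big(\lceil\log\log k\rceil\big)\Big)<\infty .
\end{equation}
Then there exists $p>0$ such that every procedure of finite size satisfies
$$\limsup_{n\to\infty}\PP\big(v_1\in H(T_n)\big)\le1-p .$$
\end{theorem}

We need two lemmas. The first lets us keep an ancestor ahead of its whole family. The second bounds the cost of growing a given tree in a shorter time.

\begin{lemma}[Proof in Appendix~\ref{app:leader}]\label{lem:leader}
Under~\eqref{eq:P}, there exists $k_*$ such that the event
$$\cL=\{R_\vn(l)<R_u(l)\text{ for all }u\ne\vn\text{ and all }l\ge k_*\}$$
has positive probability. On $\cL$, for each $l\ge k_*$, the individuals born by time $R_\vn(l)$ belong to $\cU_l$ and are finite in number.
\end{lemma}

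\begin{lemma}\label{lem:compress}
For a finite rooted tree $B$, let $q_a(B)$ be the probability that a family at time $a$ is isomorphic to $B$. If $0<\delta\le a$, then $q_\delta(B)\ge(\delta/a)^{|B|-1}q_a(B)$.
\end{lemma}

\begin{proof}
Let $m=|B|-1$, and fix a sequence of $m$ births that produces a copy of $B$. Let $r_1,\dots,r_m$ be the rates of these births, and let $Q_0,\dots,Q_m$ be the total birth rates of the successive trees. The probability that exactly these births have occurred by time $a$ is
$$a^m\,r_1\cdots r_m\int\exp\Big(-a\sum_{i=0}^mQ_is_i\Big)\,ds_1\cdots ds_m,$$
where the integral is over $s_i\ge0$ with $s_0+\dots+s_m=1$. Summing over such sequences shows that $a^{-m}q_a(B)$ is nonincreasing in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hide}]
We verify the hypothesis of Lemma~\ref{lem:orbit} in two cases.

\emph{Case 1: $F(\infty)<\infty$.} Choose $x$ such that, with positive probability, the family of $v_2$ satisfies $\cL$ and $R_{v_2}(\infty)<x$. Require also that $E_{v_1,0}>x$, which is an independent event of positive probability. Then $v_1$ is a leaf adjacent to $v_2$ in every $T_n$, and every child of $v_2$ appears in some $T_n$. Almost surely, infinitely many children of $v_2$ have a first clock exceeding $x$. These children also remain leaves, so $O_n\to\infty$.

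\emph{Case 2: $F(\infty)=\infty$.} Choose $b$ such that $\cL_b=\cL\cap\{\sup_l|Y_\vn(l)|\le b\}$ has positive probability. A family satisfying $\cL_b$ does not explode. Write $D=\lceil\log\log k\rceil$, and let $k\to\infty$ along a sequence on which $F(k)-F(D)\le C_1$. Put $x=C_1+2b+2$.

Given $E_{v_1,0}>x$, the descendants of $v_1$ evolve as a fresh family started at time $x$. Let $\cE$ be the event that $E_{v_1,0}>x$ and that both this fresh family and the family of $v_2$ satisfy $\cL_b$. Then $p:=\PP(\cE)=e^{-f(0)x}\PP(\cL_b)^2$ is positive and does not depend on $k$. We examine the tree at time $t=F(k)+b+1$. Let $B$ be the branch at $v_2$ that contains $v_1$. It is the fresh family at age
$$a=t-x\le F(D)-b-1 .$$

We first show that $B$ is small. On $\cE$, the fresh ancestor has fewer than $D$ children at age $a$, so $B\subseteq\cU_D$ by Lemma~\ref{lem:leader}. The Cauchy--Schwarz inequality gives $a\le F(D)\le\sqrt{DV(0)}$. By~\eqref{eq:trunc} and~\eqref{eq:superpoly} with $\lambda=D^{1/4}$, the expected number of members of $\cU_D$ born by time $a$ is at most $\exp(O(D^{3/4}))$. Let $M=\lfloor\sqrt{\log k}\rfloor$, which is of order $e^{D/2}$. Then $\PP(\cE,\ |B|>M)\to0$. There are at most $4^M$ rooted trees with at most $M$ vertices, so
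$$\PP\big(E_{v_1,0}>x,\ |B|\le M,\ q_a(B)<8^{-M}\big)\le2^{-M}\to0 .$$

We next show that $B$ is copied many times. Fix $j_0$ with $F(j_0)\ge x+b$. Condition on the family of $v_1$ and on the clocks of $v_2$. Suppose that $|B|\le M$, that $q_a(B)\ge8^{-M}$, and that $\sup_l|Y_{v_2}(l)|\le b$. Each child of $v_2$ with index in $(j_0,k]$ is then born during $[x,t-1]$, so its age at time $t$ lies in $[1,a]$. The families of these children are conditionally independent. By Lemma~\ref{lem:compress}, each is isomorphic to $B$ at time $t$ with probability at least
$$(8a)^{-M}=\exp\big(-O(\sqrt{\log k}\,\log D)\big)=k^{-o(1)} .$$
So at least $\sqrt k$ of them are isomorphic to $B$, except with probability $o(1)$.

On $\cE$, the tree at time $t$ is finite, so it equals some $T_n$. Exchanging $B$ with one of its copies is an automorphism of this tree. Hence $\PP(\sup_nO_n\ge\sqrt k)\ge p-o(1)$, and Lemma~\ref{lem:orbit} applies.
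\end{proof}

\subsection{Complete concealment}

Theorem~\ref{thm:hide} bounds the success probability away from one, but the root may still be the vertex of largest degree with positive probability. The next theorem removes this possibility as well. Recall that a \emph{centroid} is a vertex whose largest branch is as small as possible, and that a tree has at most two centroids. A centroid is \emph{persistent} if it is a centroid of $T_n$ for all large $n$~\cite{JogLoh18}.

\begin{theorem}\label{thm:conceal}
Let $g\ge1$ be such that $g(i)/(i+1)$ is nondecreasing and $\sum_i1/g(i)<\infty$. There is a nondecreasing attraction function $f$ with $1\le f\le g$ such that:
\begin{itemize}
\item[(i)] the CMJ process almost surely does not explode;
\item[(ii)] every procedure of finite size satisfies $\PP(v_1\in H(T_n))\to0$;
\item[(iii)] almost surely, there is no persistent centroid.
\end{itemize}
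\end{theorem}

For example, $g(i)=(i+1)\log^\beta(i+e)$ is allowed for any $\beta>1$. By Corollary~\ref{cor:main}, the conclusion is false for $\beta=1$. The function $f$ alternates between slow and fast stretches, an idea that also appears in the counterexamples of~\cite{GalIli26,Iyer26}. Here a long flat stretch ensures that a late vertex takes the lead. A fast stretch then gives that vertex enough children to copy everything born before it.

\begin{lemma}[Proof in Appendix~\ref{app:star}]\label{lem:star}
Suppose $f(i)=g(i)$ for all large $i$, and let $\zeta=\lim_n\eta_n$. Almost surely, there is a unique individual $w$ with $R_w(\infty)=\zeta$, and it has the following properties. For all large $l$, it is the first individual to have $l$ children. Infinitely many of its children are leaves at time $\zeta$. If $w\notin\{v_1,v_2\}$, the branch $B$ at $w$ that contains $v_1$ is finite at time $\zeta$.
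\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conceal}]
For $j\ge3$, let $\cA_j$ be the event that in some $T_n$, each of $v_1,\dots,v_j$ has an orbit of size at least $j$. Call a function \emph{admissible} if it is nondecreasing, eventually constant, and lies between $1$ and $g$.

\emph{Claim.} Given an admissible $f_-$ and integers $j\ge3$ and $d_0$, there is an admissible $f_+$ that equals $f_-$ on $[0,d_0)$ and under which $\PP(\cA_j)\ge1-2^{-j}$.

Put $\epsilon=2^{-j}/5$. For $d\ge d_0$, let $f^d$ equal $f_-$ on $[0,d)$ and $g$ on $[d,\infty)$. We apply Lemma~\ref{lem:star} to $f^d$. Fix an individual $u$ and an integer $J$. As $d\to\infty$, the clocks in the constant stretch of $f_-$ dominate the fluctuations. By the central limit theorem, the variables $R_u(\infty),R_{u1}(\infty),\dots,R_{uJ}(\infty)$ converge, after a common centering and scaling, to independent standard normal variables. Hence $\limsup_d\PP(w=u)\le1/(J+1)$, and $J$ is arbitrary. The labels of $v_1,\dots,v_j$ lie in a fixed finite set, so we can fix $d$ such that $\PP(w\in\{v_1,\dots,v_j\})\le\epsilon$.

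We now choose the remaining constants in order. Choose $M$ with $\PP(w\notin\{v_1,v_2\},\ |B|>M)\le\epsilon$. Set
$$\delta=\frac{\epsilon}{Mg(M)},\qquad q=\min_{|B'|\le M}q_\delta(B')>0,$$
where the minimum is over rooted trees. Choose $Q$ with $\PP(\Bin(Q,q)<j)\le\epsilon$. Finally, choose $l>\max(d,M)$ such that, with probability at least $1-\epsilon$, the individual $w$ is the first to have $l$ children and at least $Q$ of these children are leaves at that moment. Let $f_+(i)=f^d(\min(i,l))$. This function is admissible, and it does not change $q_\delta(B')$ for $|B'|\le M$.

The processes driven by $f^d$ and $f_+$ agree until the first time some individual $w'$ has $l$ children. With probability at least $1-3\epsilon$, three things hold at this stopping time: $w'$ was born after $v_j$, the branch $B'$ at $w'$ containing $v_1$ has at most $M$ vertices, and $w'$ has at least $Q$ children that are leaves. In this case $B'$ contains $v_1,\dots,v_j$. Now run the process with $f_+$ for a further time $\delta$. The total birth rate of $B'$ is at most $Mg(M)$, so $B'$ stays unchanged with probability at least $1-\epsilon$. With probability at least $1-\epsilon$, at least $j$ of the $Q$ leaves grow into copies of $B'$. The tree is then finite because $f_+$ is bounded, and $\cA_j$ occurs. This proves the claim.

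Start with $f_2\equiv1$ and $d_2=1$. Given $f_{j-1}$ and $d_{j-1}$, use the claim to obtain $f_j$, equal to $f_{j-1}$ on $[0,d_{j-1})$. Since $f_j$ does not explode, we can choose $s_j\ge j$ and $d_j>d_{j-1}$ such that, with probability at least $1-2^{1-j}$, the event $\cA_j$ has occurred by time $s_j$ and no individual has $d_j$ children by that time. Let $f=\lim_jf_j$. Then $f=f_j$ on $[0,d_j)$, so on this event the processes driven by $f$ and $f_j$ agree up to time $s_j$.

By the Borel--Cantelli lemma, almost surely the process driven by $f$ is finite at time $s_j$ and satisfies $\cA_j$, for all large $j$. This gives (i), and Lemma~\ref{lem:orbit} with $p=1$ gives (ii). A vertex whose orbit has at least three elements is not a centroid. The tree witnessing $\cA_j$ has at least $j$ vertices, so (iii) follows.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that finite confidence sets exist well beyond the Malthusian setting, and that they cease to exist at $f\asymp\phi$, slightly before the CMJ process explodes. In particular, a growth rule that looks only at degrees, and is monotone in them, can make its first vertex anonymous.

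Theorem~\ref{thm:main} does not classify all attraction functions. Two kinds of irregular behavior remain. The first concerns functions that violate~\eqref{eq:P} and are not covered by part (a), such as those that are infinitely often below $\sqrt i$ and on other long stretches far above $i\log i$. We conjecture that $\Lambda(k)\to\infty$ is sufficient for finding the root in every case. A proof would apparently have to combine the statistics of Theorems~\ref{thm:peel} and~\ref{thm:degree} on different scales.

The second concerns functions for which $\Lambda$ is unbounded but does not tend to infinity. Under~\eqref{eq:P}, our results show that $F(k)-F(\lceil\log^2k\rceil)\to\infty$ is sufficient and that $F(k)-F(\lceil\log\log k\rceil)\to\infty$ is necessary. We do not know the exact criterion between these two conditions.

Finally, we have not tried to optimize $K(\epsilon)$, and in the Malthusian setting the quantitative results of~\cite{AddFon24,BanBha22,BanHua23,Contat24} are stronger than ours. It would be interesting to know how quickly $K(\epsilon)$ grows as $f$ approaches $\phi$, and how the size of the best confidence set grows with $n$ just beyond the threshold.

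\begin{thebibliography}{99}

\bibitem{AddBra24}
L.~Addario-Berry, A.~Brandenberger, S.~Briend, N.~Broutin, and G.~Lugosi.
\newblock Leaf stripping on uniform attachment trees.
\newblock arXiv:2410.06481, 2024.

\bibitem{AddFon24}
L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R. Langevin, and S.~T\^etu.
\newblock Optimal root recovery for uniform attachment trees and $d$-regular growing trees.
\newblock arXiv:2411.18614, 2024.

\bibitem{BanBha22}
S.~Banerjee and S.~Bhamidi.
\newblock Root finding algorithms and persistence of {J}ordan centrality in growing random trees.
\newblock {\em Annals of Applied Probability}, 32(3), 2022.

\bibitem{BanHua23}
S.~Banerjee and X.~Huang.
\newblock Degree centrality and root finding in growing random networks.
\newblock {\em Electronic Journal of Probability}, 28, 2023.

\bibitem{BiaBar01}
G.~Bianconi and A.-L. Barab\'asi.
\newblock Bose--{E}instein condensation in complex networks.
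\newblock {\em Physical Review Letters}, 86:5632--5635, 2001.

\bibitem{BDL17}
S.~Bubeck, L.~Devroye, and G.~Lugosi.
\newblock Finding {A}dam in random growing trees.
\newblock {\em Random Structures \& Algorithms}, 50(2):158--172, 2017.

\bibitem{Contat24}
A.~Contat, N.~Curien, P.~Lacroix, E.~Lasalle, and V.~Rivoirard.
\newblock Eve, {A}dam and the preferential attachment tree.
\newblock arXiv:2303.04752, 2023.

\bibitem{CraXu21}
H.~Crane and M.~Xu.
\newblock Inference on the history of a randomly growing tree.
\newblock arXiv:2005.08794, 2020.

\bibitem{DekHos91}
F.~M. Dekking and B.~Host.
\newblock Limit distributions for minimal displacement of branching random walks.
\newblock {\em Probability Theory and Related Fields}, 90:403--426, 1991.

\bibitem{Fanti17}
G.~Fanti, P.~Kairouz, S.~Oh, K.~Ramchandran, and P.~Viswanath.
\newblock Hiding the rumor source.
\newblock {\em IEEE Transactions on Information Theory}, 63(10), 2017.

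\bibitem{Galashin13}
P.~Galashin.
\newblock Existence of a persistent hub in the convex preferential attachment model.
\newblock arXiv:1310.7513, 2013.

\bibitem{GalIli26}
O.~Galganov and A.~Ilienko.
\newblock Explosion and non-explosion in pure birth {C}rump--{M}ode--{J}agers branching processes.
\newblock arXiv:2601.06850, 2026.

\bibitem{Iyer24}
T.~Iyer.
\newblock Persistent hubs in {CMJ} branching processes with independent increments and preferential attachment trees.
\newblock arXiv:2410.24170, 2024.

\bibitem{Iyer26}
T.~Iyer.
\newblock A counter-example to persistence in generalised preferential attachment trees.
\newblock arXiv:2604.15007, 2026.

\bibitem{IyeLod23}
T.~Iyer and B.~Lodewijks.
\newblock On the structure of genealogical trees associated with explosive {C}rump-{M}ode-{J}agers branching processes.
\newblock arXiv:2311.14664, 2023.

\bibitem{JogLoh16}
V.~Jog and P.~Loh.
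\newblock Analysis of centrality in sublinear preferential attachment trees via the {C}rump-{M}ode-{J}agers branching process.
\newblock arXiv:1601.06448, 2016.

\bibitem{JogLoh18}
V.~Jog and P.~Loh.
\newblock Persistence of centrality in random growing trees.
\newblock {\em Random Structures \& Algorithms}, 52(1):136--157, 2018.

\bibitem{OliSpe05}
R.~Oliveira and J.~Spencer.
\newblock Connectivity transitions in networks with super-linear preferential attachment.
\newblock {\em Internet Mathematics}, 2(2):121--163, 2005.

\bibitem{Rudas07}
A.~Rudas, B.~T\'oth, and B.~Valk\'o.
\newblock Random trees and general branching processes.
\newblock {\em Random Structures \& Algorithms}, 31(2):186--202, 2007.

\bibitem{Shah11}
D.~Shah and T.~Zaman.
\newblock Rumors in a network: {W}ho's the culprit?
\newblock {\em IEEE Transactions on Information Theory}, 57(8):5163--5181, 2011.

\end{thebibliography}

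\appendix

\section{Results on CMJ processes}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

If $E$ is exponential with rate $r$, then $\E[e^{-\lambda(E-1/r)}]=e^{\lambda/r}/(1+\lambda/r)\le e^{\lambda^2/(2r^2)}$. The sequence $e^{-\lambda(Y_u(l)-Y_u(k))/2}$, $l\ge k$, is a submartingale. Doob's $L^2$ inequality therefore gives
\begin{equation}\label{eq:doob}
\E\big[e^{-\lambda(Y_u^-(k)-Y_u(k))}\big]\le4e^{\lambda^2V(k)/2}\le7 .
\end{equation}
The variable inside this expectation depends only on the clocks $E_{u,i}$ with $i\ge k$, which are independent of $\cF_k$. For $u\in\cU_k$, the lag $Y_u(k)$ is $\cF_k$-measurable. This proves~\eqref{eq:old}.

Every $u\in\cU_{k^2}\setminus\cU_k$ can be written uniquely as $u=u'jz$, with $u'\in\cU_k$, $k<j\le k^2$, and $z\in\cU_{k^2}$. Since $\sigma_{u'j}\ge R_{u'}(k)$, we have
$$Y_u^-(k)\ \ge\ Y_{u'}(k)+\big(\sigma_u-\sigma_{u'j}\big)+S_u(k)+\big(Y_u^-(k)-Y_u(k)\big).$$
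The last three terms depend on disjoint sets of clocks, all belonging to individuals outside $\cU_k$. They are therefore independent of each other and of $\cF_k$, and $\sigma_u-\sigma_{u'j}$ has the law of $\sigma_z$. By~\eqref{eq:doob},
$$\E\big[e^{-\lambda Y_u^-(k)}\mid\cF_k\big]\le e^{-\lambda Y_{u'}(k)}\cdot\E\big[e^{-\lambda\sigma_z}\big]\cdot\Pi(k,\lambda)\cdot7 .$$
The sum of $\E[e^{-\lambda\sigma_z}]$ over $z\in\cU_{k^2}$ is at most $2$ by~\eqref{eq:trunc}, and there are at most $k^2$ values of $j$. This proves~\eqref{eq:new}. \qed

\subsection{Proof of Lemma~\ref{lem:leader}}\label{app:leader}

Let $\gamma=(2\alpha-1)/4$ and $\lambda_m=k_m^\gamma$. Then $\lambda_{m+1}=\lambda_m^2$ and $\lambda_m^2V(k_m)=O(k_m^{-2\gamma})$. By~\eqref{eq:superpoly}, we can choose $m_1$ such that for all $m\ge m_1$, Lemma~\ref{lem:step} applies to $(k_m,\lambda_m)$ and
$$14k_m^2\Pi(k_m,\lambda_m)\le\frac1{k_m},\qquad e^{-\lambda_m}\le\frac1{k_{m+1}} .$$
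We also require that the numbers $\epsilon_m=9e^2/k_m+\lambda_m^2V(k_m)$ satisfy $\sum_{m\ge m_1}\epsilon_m<1$. Define
$$\Theta_m=\sum_{u\in\cU_{k_m}\setminus\{\vn\}}e^{-\lambda_m(Y_u(k_m)-Y_\vn(k_m))},\qquad \Theta_m'=\sum_{u\in\cU_{k_{m+1}}\setminus\{\vn\}}e^{-\lambda_m(Y_u^-(k_m)-Y_\vn(k_m))},$$
and the events
$$\mathcal B_m=\{\Theta_m\le1/k_m\},\qquad \mathcal C_m=\Big\{\Theta_m'\le e^{-2},\ \ \lambda_m\sup_{l\ge k_m}|Y_\vn(l)-Y_\vn(k_m)|\le1\Big\}.$$
The event $\mathcal B_m$ belongs to $\cF_{k_m}$. On this event, Lemma~\ref{lem:step} gives
$$\E[\Theta_m'\mid\cF_{k_m}]\le7\Theta_m+\frac{1+\Theta_m}{k_m}\le\frac9{k_m}.$$
The inequalities of Markov and Kolmogorov then show that $\PP(\mathcal C_m^c\mid\cF_{k_m})\le\epsilon_m$ on $\mathcal B_m$.

On $\mathcal C_m$ we have
\begin{equation}\label{eq:lead}
\sum_{u\in\cU_{k_{m+1}}\setminus\{\vn\}}e^{-\lambda_m(R_u(l)-R_\vn(l))}\le e^{-1}\qquad\text{for all }l\ge k_m .
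\end{equation}
Take $l=k_{m+1}$ and raise both sides to the power $\lambda_m\ge1$. This gives $\Theta_{m+1}\le e^{-\lambda_m}$, so $\mathcal C_m\subseteq\mathcal B_{m+1}$. A union bound over the events $\mathcal B_m\setminus\mathcal C_m$ now yields
$$\PP\Big(\bigcap_{m\ge m_1}\mathcal C_m\Big)\ge\Big(1-\sum_{m\ge m_1}\epsilon_m\Big)\PP(\mathcal B_{m_1}).$$
To see that $\PP(\mathcal B_{m_1})>0$, write $k=k_{m_1}$ and $\lambda=\lambda_{m_1}$. The event $\{R_\vn(k)\le1/\lambda\}$ has positive probability. On it, by~\eqref{eq:trunc}, the conditional mean of $\Theta_{m_1}$ given the clocks of $\vn$ is at most $2ek\,\Pi(k,\lambda)\le k^{-2}$. So $\mathcal B_{m_1}$ has conditional probability at least $1-1/k$.

Finally, suppose all the events $\mathcal C_m$ occur, and let $k_m\le l\le k_{m+1}$ with $m\ge m_1$. By~\eqref{eq:lead}, $R_\vn(l)<R_u(l)$ for all $u\in\cU_l\setminus\{\vn\}$. Any $u\notin\cU_l$ has an ancestor $u'\in\cU_l$ with $\sigma_u>R_{u'}(l)\ge R_\vn(l)$. Hence $\cL$ holds with $k_*=k_{m_1}$. The same observation shows that on $\cL$, everyone born by time $R_\vn(l)$ lies in $\cU_l$. There are finitely many such individuals by~\eqref{eq:trunc}. \qed

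\subsection{Proof of Lemma~\ref{lem:star}}\label{app:star}

Statements of this type appear in~\cite{Galashin13,Iyer24,IyeLod23,OliSpe05}. We include a proof, following the approach of Galashin~\cite{Galashin13}.

There is a constant $\kappa\ge1$ with $f(i)/(i+1)\le\kappa f(l)/(l+1)$ whenever $i\le l$. Also, $f(i)\ge c(i+1)$ for some $c>0$. Let $D_n$ be the maximum degree of $T_n$. The total attraction of $T_n$ is at most $2\kappa nf(D_n-1)/D_n$, so $D_{n+1}=D_n+1$ with conditional probability at least $D_n/(2\kappa n)$. It follows that
$$\E\big[D_{n+1}^{-1}\mid T_n\big]\le D_n^{-1}\Big(1-\frac1{4\kappa n}\Big).$$
By supermartingale convergence, $D_n-1\ge n^{1/(5\kappa)}$ for all large $n$, almost surely.

When $v_n$ is born, let $w_n$ be the oldest vertex of maximum degree. It has $k=D_n-1$ children. If $v_n$ is ever the first to have some number $l\ge1$ of children, then $l>k$ and
$$\sum_{i<k}E_i'\le\sum_{k\le i<l}(E_i-E_i'),$$
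where the $E'_i$ are the clocks of $v_n$ and the $E_i$ are the remaining waiting times of $w_n$. Given the past, these are independent exponential variables of rates $f(i)$. For $\lambda=k^{1/4}$ and large $k$, the process $\exp(\lambda\sum_{k\le i<l}(E_i-E_i'))$ is a submartingale in $l$, with mean at most $\prod_{i\ge k}(1-\lambda^2/f(i)^2)^{-1}\le2$. By Doob's inequality, the displayed event occurs for some $l$ with conditional probability at most $2\Pi(k,k^{1/4})$. By~\eqref{eq:superpoly}, this bound is summable in $n$ when $k\ge n^{1/(5\kappa)}$. So only finitely many vertices are ever the first to have a given positive number of children. Since $D_n\to\infty$, one of them, $w$, satisfies $R_w(\infty)=\zeta$.

The variable $S(\infty)$ has no atoms, so the times $R_u(\infty)$ are almost surely distinct. Thus $w$ is unique, every other individual has bounded degree before time $\zeta$, and $w$ is the first to have $l$ children for all large $l$. For each fixed $u$, almost surely infinitely many children of $u$ have a first clock exceeding $R_u(\infty)$. This gives the statement about leaves.

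For a fixed $u\notin\{v_1,v_2\}$, let $\zeta_u$ be the explosion time of the population with $u$ and its descendants removed. The pair $(\zeta_u,\sigma_u)$ is independent of $S_u(\infty)$, so $\zeta_u\ne R_u(\infty)$ almost surely. On $\{w=u\}$ we have $\zeta_u\ge\zeta=R_u(\infty)$, and hence $\zeta_u>\zeta$. Therefore $B$ is finite at time $\zeta$. \qed

\section{Supporting proofs for Section~\ref{sec:threshold}}\label{app:deduce}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Suppose $\Lambda(k)\ge\gamma^{-1}\log\log k$ for all large $k$. By~\eqref{eq:chernoff}, $\PP(\xi(t)\ge k)\le k^{-L-1}$ once $k$ is large and $\log\log k\ge\gamma(t+L+1)$. Hence, for every $L$,
$$\log\big(1+\E[\xi(t)^L]\big)=O(e^{\gamma t}).$$
If $\Lambda(k)/\log\log k\to\infty$, this holds for every $\gamma>0$, and Theorem~\ref{thm:peel} applies with $L=2$.

Under the second hypothesis, the bound holds for some $\gamma$, and $f_*=\inf_if(i)>0$. Suppose first that $\liminf_kF(k)/\log k=0$. Choose $k\ge8$ with $e^{4\gamma F(k)}<\lfloor k/4\rfloor$, and set $L=\lfloor k/4\rfloor$ and $t_0=4F(k)$. Markov's inequality gives $\PP(S(4L)\le t_0)\ge3/4$, so~\eqref{eq:hyp} holds.

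Otherwise, $F(k)\ge\kappa\log k$ for all $k$ and some $\kappa>0$. By concavity, $\log(1+\lambda/f(i))\ge(f_*/f(i))\log(1+\lambda/f_*)$. For a sufficiently large fixed $\lambda$, this gives
$$\Pi(k,\lambda)\le\exp\big(-f_*\log(1+\lambda/f_*)F(k)\big)\le k^{-3}.$$
Thus $\PP(\xi(t)\ge k)\le e^{\lambda t}k^{-3}$ and $\E[\xi(t)^2]=O(e^{\lambda t})$. Theorem~\ref{thm:peel} again applies with $L=2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

Let $\Lambda\le C$. If $f$ is nondecreasing, then $k/(f(k)+\log k)\le C$, so~\eqref{eq:P} holds with $\alpha=1$. We may therefore assume~\eqref{eq:P}. Put $\ell(k)=\lceil\log^2k\rceil$. For large $k$ and $i\ge\ell(k)$ we have $f(i)\ge\log k$. Hence
\begin{equation}\label{eq:compare}
F(k)-F(\ell(k))\le2\Lambda(k).
\end{equation}
Since $\ell(\ell(\ell(k)))\le\log\log k$ for large $k$, three applications of~\eqref{eq:compare} give
\begin{equation}\label{eq:six}
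F(k)-F\big(\lceil\log\log k\rceil\big)\le6C .
\end{equation}
Theorem~\ref{thm:hide} now applies. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

(i) Suppose $f(i)\le a\,i\log i$ for large $i$. For large $k$ and $i\ge\log k$, we have $f(i)+\log k\le2a\,i\log i$. Summing over $\log k\le i<k$ gives $\Lambda(k)\ge(1-o(1))(2a)^{-1}\log\log k$. The first two claims follow from Theorem~\ref{thm:main}(a). Similarly, if $f(i)\le a\phi(i)$ for large $i$, then~\eqref{eq:phi} gives $\Lambda(k)\ge(1-o(1))/(2a)$. So $f=o(\phi)$ implies $\Lambda(k)\to\infty$, and Theorem~\ref{thm:main}(b) applies.

(ii) Condition~\eqref{eq:P} holds. The terms of $\Lambda(k)$ with $i\le\log k+1$ contribute $O(1)$, and by~\eqref{eq:phi} so do the others. Theorem~\ref{thm:main}(c) applies.

(iii) A positive function that is convex, concave, or regularly varying is either $O(i)$ or satisfies~\eqref{eq:P}. If $\Lambda(k)\to\infty$, the root can be found by part (i) or by Theorem~\ref{thm:main}(b), and $\E[\xi(t)]<\infty$ for all $t$ by~\eqref{eq:chernoff}.

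Otherwise $\Lambda\le C$ for some $C$. Then $f$ is not $O(i)$, so~\eqref{eq:P} holds and the root cannot be found. Let $D=\lceil\log\log k\rceil$. By~\eqref{eq:six} and Markov's inequality, $\PP(S(k)-S(D)\le12C)\ge1/2$. Also,
$$\PP(S(D)\le1)\ge\prod_{i<D}\big(1-e^{-f(i)/D}\big)=e^{-O(D\log D)}=k^{-o(1)} .$$
These two events are independent, so $\E[\xi(12C+1)]\ge k^{1-o(1)}$ as $k\to\infty$. Hence this expectation is infinite. \qed

\end{document}
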